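\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\def\dd{\hbox{-}}
\DeclareMathOperator{\dist}{dist}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}%
\noindent(\theclaim) \emph{#1}\par\medskip}

\title{Suns and sunspots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{$t$-sun} is a cycle of length $t\geq 4$ with one pendant
vertex attached to each of its vertices, and a \textit{$4$-sunspot} is
a $4$-sun with one pendant vertex missing. Hajebi and Spirkl proved
that triangle-free graphs with no induced $4$-sunspot and no induced
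$t$-sun for any $t\geq\ell$ have chromatic number bounded in terms of
$\ell$, and at most $47$ when $\ell=6$. We give a short proof from
first principles. It also improves the bound to $8\ell-34$ for
$\ell\geq 7$, and to $22$ for $\ell=6$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite, simple and non-null, and we identify an induced
subgraph with its vertex set. We write $\chi(G)$ and $\omega(G)$ for
the chromatic and clique numbers of $G$, and $N_X(v)$ for the set of
neighbors of a vertex $v$ in a set $X$. A \textit{hole} is an induced
cycle of length at least four. A graph has \textit{girth at least five}
if it has no cycle of length three or four.

For $t\geq 4$, a \textit{$t$-sun} consists of a cycle of length $t$ and
$t$ further vertices of degree one, one attached to each vertex of the
cycle. Deleting one vertex of degree one from a $4$-sun leaves a
\textit{$4$-sunspot}. A graph is \textit{$F$-free} if it has no induced
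subgraph isomorphic to $F$. The interest in these graphs comes from the
following question.

\begin{problem}[Trotignon \cite{barbados}]\label{prb:trotignon}
Is there a bound on the chromatic number of triangle-free graphs that
are $t$-sun-free for all $t\geq 4$?
\end{problem}

To our knowledge this is still open. Hajebi and Spirkl showed that
there is a bound once the $4$-sunspot is excluded, and that only the
long suns need to be excluded with it.

\begin{theorem}[Hajebi and Spirkl \cite{HS}]\label{thm:HS}
For each integer $\ell\geq 6$ there is an integer $c(\ell)$, with
$c(6)=47$, such that every triangle-free $4$-sunspot-free graph that is
$t$-sun-free for all $t\geq\ell$ has chromatic number at most
$c(\ell)$.
\end{theorem}

The purpose of this note is to give a simpler proof, which uses no
outside results and yields a linear bound:

\begin{theorem}\label{thm:main}
Let $\ell\geq 7$ be an integer. If $G$ is triangle-free,
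$4$-sunspot-free, and $t$-sun-free for all $t\geq\ell$, then
$\chi(G)\leq 8\ell-34$.
\end{theorem}

This contains Theorem~\ref{thm:HS}: a graph that satisfies the
hypotheses for $\ell=6$ (or $\ell=5$) satisfies them for $\ell=7$, and
so has chromatic number at most $22$.

Let us compare our proof with that of \cite{HS}, the only other one we
know. Hajebi and Spirkl pass to a critical subgraph $L$ of one level of
a breadth-first search (levels are a standard tool; see \cite{survey}).
Through a sequence of lemmas, they show that no $4$-cycle of $L$ shares
an edge with a hole of $L$ of length at least six, and then they bound
the numbers of common neighbors near such a hole. The hole itself comes
from the long holes theorem of Chudnovsky, Scott and Seymour
\cite{CSS}, and the constant $47$ requires two further results of Scott
and Seymour \cite{SS}.

Our main point is that \emph{$L$ has no $4$-cycle at all}, and that
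this is easier to prove than the weaker statement
(Section~\ref{sec:squares}). In a graph of girth at least five, a
single count then finds both a long hole and its pendant vertices
(Section~\ref{sec:rays}), and \cite{CSS,SS} are no longer needed.

Several ideas are borrowed. From \cite{HS} we take the critical
subgraph of a level, the use of its incomparable neighborhoods and of a
vertex two levels up to form sunspots, and the plan of growing a sun
greedily on a shortest long hole. The count in Lemma~\ref{lem:stuck}
adapts the argument by which Aravind, Cambie, Cames van Batenburg,
de Joannis de Verclos, Kang and Patel \cite[Section~4]{ACCJKP} obtain a
long hole from a longest induced path.

\medskip

Finally, the new bound carries over to larger clique number, by the
same deduction as in \cite{HS}. A \textit{bull} is a triangle with a
pendant vertex attached to each of two of its vertices. Hajebi
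\cite{bull} proved that $\chi(G)\leq\omega(G)^{4\log_2 k+13}$ whenever
$G$ is bull-free and all its triangle-free induced subgraphs are
$k$-colorable. If $G$ is also $4$-sunspot-free and $t$-sun-free for all
$t\geq\ell$, where $\ell\geq 7$, then Theorem~\ref{thm:main} allows
$k=8\ell-34$. For $\ell=7$, this gives $\chi(G)\leq\omega(G)^{31}$.

\section{Squares}\label{sec:squares}

A \textit{square} in a graph $G$ is a cycle of length four. Given a
square $C$ and a vertex $x$ of $C$, a \textit{private neighbor of $x$}
(with respect to $C$) is a vertex of $G$ that is adjacent to $x$ and
not to the vertex of $C$ opposite to $x$.

This section removes all squares, at the cost of a factor of two in the
chromatic number:

\begin{theorem}\label{thm:squares}
Let $d\geq 3$ be an integer. Every triangle-free $4$-sunspot-free graph
$G$ with $\chi(G)>2d$ has an induced subgraph $L$ with $\chi(L)>d$,
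minimum degree at least $d$, and girth at least five.
\end{theorem}

Sunspots enter the proof only through the following.

\begin{observation}\label{obs:three}
Let $C$ be a square in a triangle-free $4$-sunspot-free graph, and
choose a private neighbor for each of three distinct vertices of $C$.
Then the chosen vertices are distinct, and two of them are adjacent.
\end{observation}

\begin{proof}
As there are no triangles, $C$ is induced, and a private neighbor of
$x\in C$ lies outside $C$ and has no neighbor in $C$ except $x$. So the
three chosen vertices are distinct, and if they were pairwise
non-adjacent, they would induce a $4$-sunspot with $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
We may assume that $G$ is connected. Fix a vertex, and let $L_i$ be the
set of vertices at distance $i$ from it. Some $L_r$ has $\chi(L_r)>d$,
for otherwise we could color $G$ using $d$ colors on the even levels
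and $d$ others on the odd levels. Since $L_0$ and $L_1$ are stable,
$r\geq 2$. Choose $L\subseteq L_r$ minimal with $\chi(L)>d$, and for
distinct $u,v\in L$, write
\[
D(u,v)=N_L(u)\setminus N_L(v).
\]
For every $u\in L$, there is a $d$-coloring of $L\setminus\{u\}$, and
it does not extend to $u$. Hence $u$ has at least $d$ neighbors in $L$.
Also, $D(u,v)\neq\varnothing$ for every $v\in L\setminus\{u\}$, since
otherwise $u$ could take the color of $v$. It remains to show that $L$
has no square.

\sta{\label{st:one}If $p\in L_{r-1}$ and $x\in L$, then $p$ and $x$
have at most one common neighbor in $L$.}

Let $A=N_L(p)\cap N_L(x)$, and suppose that $|A|\geq 2$. Let
$q\in L_{r-2}$ be a neighbor of $p$; then $q$ has no neighbor in $L$.
Consider any distinct $a,b\in A$, and any $a'\in D(a,b)$ and
$b'\in D(b,a)$. With respect to the square $p\dd a\dd x\dd b\dd p$, the
vertices $q,a',b'$ are private neighbors of $p,a,b$. So $a'$ and $b'$
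are adjacent, by Observation~\ref{obs:three}. That is,
\begin{equation}\tag{$*$}\label{eq:complete}
\text{for all distinct $a,b\in A$, all edges between $D(a,b)$ and
$D(b,a)$ are present.}
\end{equation}
A vertex $z\in N_L(x)\setminus A$ would be a private neighbor of $x$
with respect to the same square. Observation~\ref{obs:three}, applied
to $q,a',z$ and to $q,b',z$, would then make $\{a',b',z\}$ a triangle.
Therefore $A=N_L(x)$, and so $|A|\geq d\geq 3$.

Fix distinct $a,b,c\in A$. Then $a$ has a neighbor $a^*\in L$ that is
adjacent to neither $b$ nor $c$. Indeed, take $u\in D(a,b)$ and
$v\in D(a,c)$. If neither can serve as $a^*$, then $u\in D(c,b)$ and
$v\in D(b,c)$, and $\{a,u,v\}$ is a triangle by \eqref{eq:complete}.
Define $b^*$ and $c^*$ in the same way. By \eqref{eq:complete} again,
$\{a^*,b^*,c^*\}$ is a triangle. This contradiction establishes
\eqref{st:one}.

\medskip

Now suppose that $C=x_1\dd x_2\dd x_3\dd x_4\dd x_1$ is a square in
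$L$, and read indices modulo $4$. For each $i$, choose a private
neighbor $y_i\in D(x_i,x_{i+2})$ of $x_i$, and a neighbor
$p_i\in L_{r-1}$ of $x_i$. By \eqref{st:one}, the only neighbor in $L$
that $p_i$ shares with $x_{i-1}$ or $x_{i+1}$ is $x_i$. So $p_i$ is
adjacent to none of $y_{i-1},y_{i+1},x_{i+2}$; in particular, $p_i$ is
also a private neighbor of $x_i$.

Observation~\ref{obs:three}, applied to $y_1,p_2,y_3$, shows that $y_1$
and $y_3$ are adjacent. Since $p_1$ and $y_1$ already have the common
neighbor $x_1$, it follows from \eqref{st:one} that $p_1$ is not
adjacent to $y_3$. Thus $p_1$ is adjacent to none of $y_2,y_3,y_4$.
Applying Observation~\ref{obs:three} to $p_1$ and each two of these
vertices, we find that $\{y_2,y_3,y_4\}$ is a triangle. This is
impossible, and Theorem~\ref{thm:squares} follows.
\end{proof}

\section{Rays}\label{sec:rays}

Let $S$ be a connected induced subgraph of a graph $G$, and let
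$h\in S$. A \textit{ray for $S$ at $h$} is a vertex
$u\in G\setminus S$ with $N_S(u)=\{h\}$. We write $\dist_S$ for
distance in $S$. We call $S$ \textit{thin at $h$} if $|N_S(h)|\leq 2$
and, for each $i$, at most four vertices $w\in S$ satisfy
$\dist_S(h,w)=i$.

By adding rays to a hole one at a time, we will prove:

\begin{theorem}\label{thm:rays}
Let $\ell\geq 7$ be an integer, and let $G$ be a graph of girth at
least five and minimum degree at least $4\ell-17$. Then $G$ has an
induced $t$-sun for some $t\geq\ell$.
\end{theorem}

The next lemma produces a hole whenever no ray is available.

\begin{lemma}\label{lem:stuck}
Let $\ell$ and $G$ be as in Theorem~\ref{thm:rays}. Let $S$ be a
connected induced subgraph of $G$ that is thin at a vertex $h$, and
suppose that there is no ray for $S$ at $h$. Then, for some $w\in S$,
there is a hole in $G$ of length $\dist_S(h,w)+2\geq\ell$.
\end{lemma}

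\begin{proof}
Let $U$ be the set of neighbors of $h$ outside $S$; then
$|U|\geq 4\ell-19$. Every $u\in U$ has a neighbor in
$S\setminus\{h\}$. Let $w_u$ be one that is closest to $h$ in $S$. A
shortest path of $S$ from $h$ to $w_u$ forms, together with $u$, an
induced cycle of length $\dist_S(h,w_u)+2$.

Since $G$ has girth at least five, we have $\dist_S(h,w_u)\geq 3$.
Moreover, the vertices $w_u$ are pairwise distinct, because
$w_u=w_{u'}$ with $u\neq u'$ would give the square
$h\dd u\dd w_u\dd u'\dd h$. But at most $4(\ell-5)<|U|$ vertices
$w\in S$ satisfy $3\leq\dist_S(h,w)\leq\ell-3$. Hence
$\dist_S(h,w_u)\geq\ell-2$ for some $u\in U$, as required.
\end{proof}

We use the lemma twice, first for the hole and then for the sun.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
A longest induced path of $G$ is thin at each end, and there is no ray
for it there. By Lemma~\ref{lem:stuck}, $G$ has a hole of length at
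least $\ell$. Among all such holes, choose $H$ with its length $t$ as
small as possible.

Let $S$ be a maximal induced subgraph of $G$ consisting of $H$ and
pendant vertices attached to distinct vertices of $H$ (possibly none).
Suppose that some $h\in H$ has no pendant vertex in $S$. By maximality,
there is no ray for $S$ at $h$. Also, $S$ is thin at $h$: we have
$|N_S(h)|=2$, and at each distance from $h$ there are at most two
vertices of $H$ and at most two pendant vertices. Every $w\in S$
satisfies $\dist_S(h,w)\leq t/2+1$. So Lemma~\ref{lem:stuck} gives a
hole of length at least $\ell$ and at most $t/2+3$. As $t\geq 7$, this
hole is shorter than $H$, which is impossible. Hence every vertex of
$H$ has a pendant vertex in $S$, and $S$ is a $t$-sun.
\end{proof}

\section{Joining the parts}\label{sec:end}

It remains to combine the two sections. For convenience, here is the
statement again.

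\begin{mainagain}
Let $\ell\geq 7$ be an integer. If $G$ is triangle-free,
$4$-sunspot-free, and $t$-sun-free for all $t\geq\ell$, then
$\chi(G)\leq 8\ell-34$.
\end{mainagain}

\begin{proof}
Put $d=4\ell-17$, so that $d\geq 3$, and suppose that
$\chi(G)>8\ell-34=2d$. Theorem~\ref{thm:squares} gives an induced
subgraph $L$ of $G$ with girth at least five and minimum degree at
least $d$. By Theorem~\ref{thm:rays}, $L$ has an induced $t$-sun for
some $t\geq\ell$. So does $G$, contrary to the hypothesis.
\end{proof}

\end{document}
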